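\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\D{{\mathbb D}}
\newcommand\Ch{{\widehat{\mathbb C}}}
\newcommand\J{{\mathcal J}}
\newcommand\F{{\mathcal F}}
\newcommand\sub{\subseteq}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Rectifiable curves in Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a rectifiable curve can meet a nowhere dense Julia set of a semi-hyperbolic rational map in a set of positive length only along the iterated preimages of one invariant real algebraic curve. If the Julia set is the whole sphere and the map is not a Latt\`es map, then almost every point of a rectifiable curve has a dense orbit or lies on an invariant algebraic curve. These are counterparts for rational maps of theorems of Ratner, Shah, and McMullen--Mohammadi--Oh for Kleinian groups. In connection with a problem of Fatou, we also show that an invariant analytic Jordan curve of an arbitrary non-Latt\`es rational map is algebraic unless it lies in a rotation domain.
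\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $f\colon\Ch\to\Ch$ be a rational map of degree $d\ge2$. We write $f^n$ for its $n$-th iterate and $\J(f)$ for its Julia set. A critical point is \emph{recurrent} if it belongs to its own $\omega$-limit set. The map $f$ is \emph{semi-hyperbolic} if it has no parabolic periodic point and no recurrent critical point in $\J(f)$. All hyperbolic maps and all postcritically-finite maps are semi-hyperbolic.

By a \emph{real algebraic curve} we mean a set
$$\Gamma=\{z\in\Ch:(z,\bar z)\in C\},$$
where $C\sub\Ch\times\Ch$ is a complex algebraic curve, possibly reducible or empty. In the plane, $\Gamma$ is the zero set of a non-zero real polynomial. We call $\Gamma$ \emph{invariant} if $f(\Gamma)\sub\Gamma$. An \emph{analytic arc} is the image of an interval under a non-constant real-analytic map. \emph{Length} means one-dimensional Hausdorff measure, and ``almost every'' refers to length.

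Some Julia sets contain smooth curves. For example, if $c$ is real and $0$ is strictly preperiodic under $z^2+c$, then the Julia set contains a segment of the real axis and all preimages of this segment. The problem of deciding which smooth curves occur in the dynamics of a rational map goes back to Fatou \cite{Fa}. He showed that a Julia set which is locally a smooth arc lies on a circle, and he ended his memoir by asking for a study of invariant analytic curves. For semi-hyperbolic maps we describe all rectifiable subsets of the Julia set, without assuming any invariance.

\begin{theorem}\label{thm:julia}
Let $f$ be a semi-hyperbolic rational map with $\J(f)\ne\Ch$. Then there is an invariant real algebraic curve $\Gamma$ such that for every rectifiable curve $\gamma$, almost every point of $\gamma\cap\J(f)$ lies in $\bigcup_{n\ge0}f^{-n}(\Gamma)$. Every analytic arc in $\J(f)$ is mapped into $\Gamma$ by an iterate of $f$.
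\end{theorem}

To our knowledge this is new even for hyperbolic maps. Earlier results concern curves that are invariant, or that contain an open piece of the Julia set. Bergweiler and Eremenko \cite{BE} and Eremenko and van Strien \cite{ES} showed that a Julia set which lies on a smooth curve lies on a circle. The dichotomy between analytic curves and Hausdorff dimension greater than $1$ for connected Julia sets is studied in \cite{Zd,Ha,GX}. These results do not restrict the individual curves inside a large Julia set, such as a Sierpi\'nski carpet or a Cantor set of Jordan curves. By Theorem~\ref{thm:julia}, if the map is semi-hyperbolic, every family of pairwise disjoint rectifiable arcs in such a set is countable.

When there is no algebraic arc in the Julia set, we obtain a uniform gap in dimension.

\begin{theorem}\label{thm:gap}
Let $f$ be a semi-hyperbolic rational map with $\J(f)\ne\Ch$. Then exactly one of the following holds.
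\begin{enumerate}[\rm(i)]
\item $\J(f)$ contains an arc of an invariant real algebraic curve, and on this arc some iterate of $f$ has a repelling fixed point with real multiplier.
\item $\J(f)$ meets every rectifiable curve in a set of length zero, and there is $s>1$ such that every non-degenerate continuum in $\J(f)$ has Hausdorff dimension at least $s$.
\end{enumerate}
\end{theorem}

If $\J(f)=\Ch$, the corresponding question is about orbit closures.

\begin{theorem}\label{thm:dense}
Let $f$ be a semi-hyperbolic rational map with $\J(f)=\Ch$ that is not a Latt\`es map. Then almost every point of a rectifiable curve has a dense orbit or lies on an invariant real algebraic curve. If $\gamma$ is an analytic arc, then $\bigcup_{n\ge0}f^n(\gamma)$ is dense in $\Ch$ or is contained in an invariant real algebraic curve.
\end{theorem}

In Sullivan's dictionary, Theorem~\ref{thm:dense} corresponds to the theorem of Ratner \cite{Ra} and Shah \cite{Sh} that the orbit of a circle under a lattice in $\mathrm{PSL}_2(\C)$ is closed or dense. Theorem~\ref{thm:julia} corresponds to the results of McMullen, Mohammadi, and Oh \cite{MMO} on circles in limit sets. For orbits of curves under hyperbolic toral automorphisms see \cite{Fr,Ma1}.

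Theorems~\ref{thm:julia} and~\ref{thm:dense} both follow from a statement about invariant sets.

\begin{theorem}\label{thm:main}
Let $f$ be a rational map of degree at least $2$ that is not a Latt\`es map. Let $K\sub\J(f)$ be a compact set that is nowhere dense in $\Ch$ and satisfies $f(K)\sub K$. Suppose that $K$ contains no parabolic periodic point and does not meet the $\omega$-limit set of any recurrent critical point. Then the conclusion of Theorem~\ref{thm:julia} holds with $K$ in place of $\J(f)$.
\end{theorem}

Latt\`es maps have to be excluded. Bonk and Merenkov \cite{BM} observed that the double of a standard square Sierpi\'nski carpet is forward invariant under a Latt\`es map, and this carpet contains uncountably many disjoint segments. Some expansion is needed as well, since a Julia set of positive area \cite{BC} meets uncountably many parallel lines in sets of positive length. We do not know whether Theorem~\ref{thm:julia} extends to geometrically finite or Collet--Eckmann maps.

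For invariant Jordan curves no expansion is required.

\begin{theorem}\label{thm:fatou}
Let $f$ be a rational map of degree at least $2$ that is not a Latt\`es map, and let $\gamma$ be a regular analytic Jordan curve with $f(\gamma)=\gamma$. Then $\gamma$ lies on a real algebraic curve, or in a Siegel disk or a Herman ring.
\end{theorem}

Eremenko \cite{Er2} proved this when $f|\gamma$ is not a homeomorphism, under further assumptions on the fixed points and critical points on $\gamma$. The algebraic curves that occur need not be circles \cite{Er2,Mu}. Theorem~\ref{thm:fatou} is a by-product of the last step in our proof, and is a short consequence of results of Inou \cite{In} and Eremenko \cite{Er1}.

Our method comes from \cite{BM} and its predecessor \cite{BLM}. There a symmetry of a carpet is blown down and blown up by the dynamics. This gives a convergent sequence of maps, a rigidity theorem forces the sequence to be eventually constant, and the outcome is a functional equation. Arguments of this kind for holomorphic symmetries appear in \cite{Le,LP,JX}. We apply the procedure to a curve instead of a symmetry, and arrive at the equation \eqref{eq:rel}.

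What has to be supplied is the rigidity theorem for curves. It says that no blow-up of $K$ contains two parallel lines. To prove it we take a maximal family of parallel lines in a blow-up, and find two copies of this family in $K$ that almost coincide at one point. The transition map between the copies is not affine, so they slowly drift apart. Their superposition contradicts maximality. The idea of a slow drift is borrowed from the work of Margulis \cite{Mg} on unipotent flows, as used in \cite{Sh,MMO}. The coordinates attached to backward orbits in Section~\ref{s:sym} are those of Lyubich and Minsky \cite{LM}.

Here is the plan of the paper. Section~\ref{s:elev} sets up the blow-up procedure. In Section~\ref{s:sym} we recall Levin's theorem and use it to compare backward orbits. Parallel lines are ruled out in Section~\ref{s:par}, and the relation \eqref{eq:rel} is derived in Section~\ref{s:rel}. Section~\ref{s:cx} gives a criterion for an arc to be algebraic. The theorems are proved in the last two sections.

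\section{The conformal elevator}\label{s:elev}

In Sections~\ref{s:elev}--\ref{s:rel} and~\ref{s:main}, the map $f$ and the set $K\ne\emptyset$ are as in Theorem~\ref{thm:main}. If $f$ is conjugate to $z^{\pm d}$ or, up to sign, to a Chebyshev polynomial, then $\J(f)$ lies on an invariant circle and there is nothing to prove. We exclude these maps. We also assume that $\infty\notin K$, and use the Euclidean metric. We write $B(x,r)$ for an open disk and $\D=B(0,1)$. A holomorphic map is \emph{real} if it is real on the real axis. Constants $c,C>0$ may change from line to line and depend only on $f$ and $K$.

We rely on the following theorem of Ma\~n\'e \cite{Ma2}; see also \cite{ST}.

\begin{theorem}\label{thm:mane}
Suppose $x\in\J(f)$ is not a parabolic periodic point and is not in the $\omega$-limit set of a recurrent critical point. Then for each $\eta>0$ there are a neighborhood $U$ of $x$ and $d_0\in\N$ such that for all $n\ge 0$, each component $W$ of $f^{-n}(U)$ has spherical diameter at most $\eta$ and is mapped by $f^n$ with degree at most $d_0$. These diameters tend to $0$ uniformly as $n\to\infty$.
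\end{theorem}

If $\eta$ is small, each such component contains at most one critical value. By compactness of $K$ we can therefore fix $\delta>0$, $d_0\in\N$, and $L\ge2$ with the following properties. We have $|f'|\le L$ on the $\delta$-neighborhood of $K$. For $x\in K$ and $n\ge0$, the component $W_n(x)$ of $f^{-n}(B(f^n(x),\delta))$ that contains $x$ is a simply connected region in $\C$, mapped by $f^n$ with degree at most $d_0$. Finally, $\diam W_n(x)$ is uniformly bounded and tends to $0$ uniformly as $n\to\infty$.

The next lemma is a version of the well-known conformal elevator. Convergence of holomorphic maps always means locally uniform convergence.

\begin{lemma}\label{lem:elev}
There is a compact family $\F$ of non-constant holomorphic maps $\D\to\C$ with the following property. Let $g\colon B(0,2)\to\C$ be univalent with $g(0)\in K$ and $\diam g(\D)<\delta/2$. Let $n(g)$ be the largest $n$ such that $\diam f^j(g(\D))<\delta/2$ for $0\le j\le n$. Then $f^{n(g)}\circ g|\D\in\F$.
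\end{lemma}

\begin{proof}
The number $n=n(g)$ exists, because $x=g(0)$ lies in $\J(f)$. By maximality, $\diam f^n(g(\D))\ge\delta/(2L)$.

In suitable conformal coordinates, $f^n\colon W_n(x)\to B(f^n(x),\delta)$ is a Blaschke product of degree at most $d_0$. On $g(\D)$ its modulus is less than $1/2$, so at each point of $g(\D)$ one of its factors has modulus less than $2^{-1/d_0}$. As $g(\D)$ is connected, it has bounded hyperbolic diameter in $W_n(x)$. Since $W_n(x)$ is simply connected, Koebe's theorem gives $\dist(g(\D),\partial W_n(x))\ge c\diam g(\D)$. By Koebe's distortion theorem, $g(B(0,1+c_0))\sub W_n(x)$ for a constant $c_0>0$.

So we can let $\F$ consist of the restrictions to $\D$ of all holomorphic maps $\psi\colon B(0,1+c_0)\to\C$ with $\psi(0)\in K$, $|\psi-\psi(0)|\le\delta$, and $\diam\psi(\D)\ge\delta/(2L)$.
\end{proof}

By compactness of $\F$ we can fix $0<\kappa<\min\{1/16,\delta\}$ so that for each $\psi\in\F$ there are $a_1,a_2\in[-1/2,1/2]$ with
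\begin{equation}\label{eq:kappa}
|a_1-a_2|\ge4\kappa,\qquad \psi\text{ univalent and }|\psi'|\ge\kappa\text{ on each }B(a_\nu,2\kappa).
\end{equation}
We set
$$\F_0=\{\psi\in\F:\psi((-1,1))\sub K\}.$$
This family is compact, and may be empty. A \emph{chart} is a univalent map $\phi\colon B(0,2)\to\C$ with
$$\phi((-2,2))\sub K,\qquad|\phi'|\ge\kappa^2,\qquad\diam\phi(\D)<\delta/2.$$
If $\psi\in\F_0$, then $z\mapsto\psi(a_\nu+\kappa z)$ is a chart, because $|\psi'|\le4\delta$ on $B(0,3/4)$. By Koebe's theorem, every chart satisfies $|\phi'|\le C$ on $B(0,3/2)$.

We say that a set $X\sub\C$ is \emph{visible} if there are univalent maps $g_k\colon B(0,R_k)\to\C$ with $R_k\to\infty$, $g_k(0)\in K$, and $g_k'(0)\to0$, such that each $z\in X$ is the limit of points $z_k$ with $g_k(z_k)\in K$. In other words, $X$ is contained in a blow-up of $K$.

\begin{lemma}\label{lem:vis}
If $X$ is visible, then for each $w>0$ there is $\psi\in\F$ with $\psi(wX\cap\D)\sub K$.
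\end{lemma}

\begin{proof}
For large $k$, Lemma~\ref{lem:elev} applies to the map $z\mapsto g_k(z/w)$. We let $\psi$ be a subsequential limit of the resulting elements of $\F$, and use that $K$ is closed and forward invariant.
\end{proof}

Next we show that every chart contains many points whose orbits stay away from the critical points. Since $K\sub\J(f)$ is compact, there is $N\in\N$ such that for each $y\in K$ one of the sets $f^j(B(y,\kappa^2/4))$, $0\le j\le N$, has diameter at least $\delta/2$. Put $\epsilon=\kappa^2/(4L^N)$. Let $\Sigma$ be the set of all $x\in K$ such that for every $n\ge0$ some holomorphic branch of $f^{-n}$ on $B(f^n(x),\epsilon)$ sends $f^n(x)$ to $x$.

We have $f(\Sigma)\sub\Sigma$. For $x\in\Sigma$, Cauchy's estimate gives $|(f^n)'(x)|\ge\epsilon/\diam W_n(x)$. So $|f'|$ is bounded below on $\Sigma$, and $|(f^n)'|\ge2$ on $\Sigma$ for some $n$. Hence there is $\lambda>1$ with
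\begin{equation}\label{eq:exp}
c\lambda^n\le|(f^n)'(x)|\le L^n\quad\text{for }x\in\Sigma,\ n\ge0.
\end{equation}

\begin{lemma}\label{lem:cantor}
For every chart $\phi$ and every $M\in\N$ there are $2^M$ points $t\in[-1,1]$ with $\phi(t)\in\Sigma$ whose mutual distances lie between $\kappa^{2M}$ and $2\kappa^M$.
\end{lemma}

\begin{proof}
We define a binary tree of maps, starting from $\phi$. If $g$ has been defined, then $\psi=f^{n(g)}\circ g$ belongs to $\F$. The two \emph{children} of $g$ are the maps $z\mapsto g(a_\nu+\kappa z)$, with $a_\nu$ as in \eqref{eq:kappa}. They again satisfy the hypotheses of Lemma~\ref{lem:elev}. Each map in generation $k$ is the composition of $\phi$ with a real affine map of $[-1,1]$ onto an interval of length $2\kappa^k$. Distinct intervals of generation $k$ have distance at least $2\kappa^k$. These intervals define a Cantor set. Inside one interval of generation $M$, we choose a point of this set from each of the $2^M$ intervals of generation $2M$.

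It remains to show that $x=\phi(t)\in\Sigma$ for every $t$ in the Cantor set. Let $g_0=\phi,g_1,g_2,\dots$ be the corresponding sequence of maps, and $n_k=n(g_k)$. Then $n_k\le n_{k+1}$ and $n_k\to\infty$. The map $f^{n_k}\circ g_{k+1}$ is univalent on $B(0,2)$, and its derivative has modulus at least $\kappa^2$. By Koebe's theorem this has two consequences. First, its image of $\D$ contains a disk of radius $\kappa^2/4$ centered on $K$, so $n_{k+1}-n_k\le N$. In the same way $n_0\le N$. Second, a branch of $f^{-n_k}$ on $B(f^{n_k}(x),\kappa^2/4)$ sends $f^{n_k}(x)$ to $x$.

Given $n\ge0$, choose $k$ with $n\le n_k\le n+N$. Then $f^{n_k-n}$ maps $B(f^n(x),\epsilon)$ into $B(f^{n_k}(x),\kappa^2/4)$. Its composition with the branch of $f^{-n_k}$ is the required branch of $f^{-n}$.
\end{proof}

\section{Local symmetries}\label{s:sym}

Let $\mu$ be the measure of maximal entropy of $f$. It has no atoms, its support is $\J(f)$, and $f^*\mu=d\mu$. We need the following theorem of Levin \cite[Theorem~1]{Le}, in the form given in \cite[Theorem~2.1]{DFG}. It holds for all rational maps other than Latt\`es, power, and Chebyshev maps.

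\begin{theorem}\label{thm:levin}
Let $U$ be a region that meets $\J(f)$. Consider a family of holomorphic maps $\sigma\colon U\to\Ch$ with $\sigma^{-1}(\J(f))=U\cap\J(f)$ and $\sigma^*\mu=\mu$. If the family is normal and has no constant limit function, then it is finite.
\end{theorem}

Let $\rho>0$. A \emph{$\rho$-tower} is a sequence of holomorphic maps $\Phi_m$, $m\ge0$, such that $\Phi_m(0)\in K$, $\Phi_m'(0)\ne0$, the map $\Phi_m\colon B(0,\rho/|\Phi_m'(0)|)\to\C$ is univalent, and $f\circ\Phi_{m+1}=\Phi_m$ near $0$. The next lemma says that the coordinate $\Phi_0$ determines the backward orbit. It will show that a certain transition map is not affine.

\begin{lemma}\label{lem:tower}
If $\{\Phi_m\}$ and $\{\Psi_m\}$ are $\rho$-towers with $\Phi_0=\Psi_0$, then $\Phi_1=\Psi_1$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $|\Psi_m'(0)|\le|\Phi_m'(0)|$ for all $m$ in an infinite set $I\sub\N$. We may also assume that $\Phi_m(0)\to x\in K$ along $I$, and that $|\Phi_m(0)-x|<\rho/8$ for $m\in I$. By Koebe's theorem, for $m\in I$ the map $\sigma_m=\Psi_m\circ\Phi_m^{-1}$ is defined and univalent on $B(\Phi_m(0),\rho/4)$. At the center its value lies in $K$ and its derivative has modulus at most $1$. So these maps form a normal family on $U=B(x,\rho/8)$.

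We have $f^m\circ\sigma_m=f^m$. Hence $\sigma_m^{-1}(\J(f))\cap U=\J(f)\cap U$ and $\sigma_m^*\mu=\mu$. In particular, the sets $\sigma_m(B(x,\rho/16))$ all have the same positive measure. As $\mu$ has no atoms, no limit function is constant. By Theorem~\ref{thm:levin} there are $m<m'$ in $I$ with $\sigma_m=\sigma_{m'}$ on $U$.

For $k\ge0$, let $C_k$ be the irreducible component of the algebraic curve $\{(z,z'):f^k(z)=f^k(z')\}$ that contains the image of the germ $(\Phi_k,\Psi_k)$. Then $f\times f$ maps $C_{k+1}$ onto $C_k$, and $C_0$ is the diagonal. The curves $C_m$ and $C_{m'}$ both contain the graph of $\sigma_m|U$, so they are equal. Thus $C_{m'}$ is periodic under $f\times f$, and an iterate maps it onto the diagonal, which is fixed. It follows that $C_{m'}$ is the diagonal, and then so is $C_1$.
\end{proof}

\section{Parallel lines}\label{s:par}

This section is devoted to the following rigidity statement.

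\begin{proposition}\label{prop:par}
The set $\R\cup(\R+i)$ is not visible.
\end{proposition}

We call a closed set $S\sub\R$ \emph{admissible} if $\{0,1\}\sub S$ and for each $w>0$ there is $\psi\in\F$ with
\begin{equation}\label{eq:adm}
\psi((\R+iwS)\cap\D)\sub K.
\end{equation}
Since $\psi$ is an open map and $K$ is nowhere dense, an admissible set contains no interval.

We first produce two copies of $\R+iS$ in $K$ that are related by a non-affine map.

\begin{lemma}\label{lem:two}
Let $S$ be admissible. Then there are $\rho,r>0$, positive numbers $\omega_M\to0$, and univalent maps $\Phi^M\colon B(0,\rho)\to\C$ and $H^M\colon B(0,r)\to B(0,\rho/2)$, where $M\to\infty$ along a sequence, such that:
\begin{enumerate}[\rm(i)]
\item $|(\Phi^M)'(0)|=1$, and both $\Phi^M$ and $\Phi^M\circ H^M$ send the points of $\R+i\omega_MS$ in their domains into $K$;
\item $H^M(0)=o(\omega_M)$;
\item $H^M\to H$, where $H(0)=0$, $H'(0)=1$, and $H$ is not the identity.
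\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be large and $w=\kappa^{3M}$. By \eqref{eq:adm} with $\kappa w$ in place of $w$, and by \eqref{eq:kappa}, there is a chart $\phi$ with
\begin{equation}\label{eq:chartS}
\phi((\R+iwS)\cap B(0,2))\sub K.
\end{equation}
Let $T$ be the set of $2^M$ points provided by Lemma~\ref{lem:cantor}. We write $\phi_n=f^n\circ\phi$ and $A_n(t)=|\phi_n'(t)|$. By \eqref{eq:exp} and the invariance of $\Sigma$, for $t\in T$ we have
\begin{equation}\label{eq:An}
c\lambda^n\le A_n(t)\le CL^n\quad\text{and}\quad c\le A_{n+1}(t)/A_n(t)\le L.
\end{equation}
By the definition of $\Sigma$ and Koebe's theorem, there is $\rho>0$, depending only on $f$ and $K$, such that
\begin{equation}\label{eq:univ}
\phi_n\colon B(t,\rho/A_n(t))\to\C\text{ is defined and univalent for all }t\in T,\ n\ge0.
\end{equation}

\smallskip
\emph{Step 1: Two points whose orbits nearly merge.} For $t\in T$, let $n(t)$ be the first $n$ with $wA_n(t)\ge1/M$. By \eqref{eq:An} we have $1\le n(t)\le CM$. Consider the triple
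$$\bigl(n(t),\ \phi_{n(t)}(t),\ Mw\,\phi_{n(t)}'(t)\bigr).$$
The second entry lies in $K$ and the third lies in the annulus $\{1\le|z|\le L\}$. We cover $K$ by $O(M^4)$ sets of diameter $M^{-2}$, and the annulus by $O(M^2)$ sets of diameter $M^{-1}$. Since $2^M>CM^7$, there are distinct points $t,t'\in T$ with $n(t)=n(t')=:n$ and
$$|\phi_n(t')-\phi_n(t)|\le M^{-2},\qquad|\phi_n'(t')/\phi_n'(t)-1|\le M^{-1}.$$
Let $\theta$ be the germ at $t'$ of $\phi_n$ followed by the inverse of $\phi_n|B(t,\rho/A_n(t))$. Then $\phi_n\circ\theta=\phi_n$, and Koebe's theorem gives
\begin{equation}\label{eq:theta}
|\theta(t')-t|\le Cw/M,\qquad|\theta'(t')-1|\le C/M.
\end{equation}

\smallskip
\emph{Step 2: The time of merging.} Let $j\le n$ be the smallest integer for which $\phi_j\circ\theta=\phi_j$ as germs at $t'$. Put $A=A_j(t)$ and $\omega_M=wA$. By the choice of $n$ we have $\omega_M\le L/M$, and so
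\begin{equation}\label{eq:small}
A\,|\theta(t')-t|\le C\omega_M/M.
\end{equation}
In particular, $\theta(t')\in B(t,\rho/A)$. As $|t-t'|\ge\kappa^{2M}$, it follows from \eqref{eq:theta} that $\theta(t')\ne t'$. But $\phi_j$ takes the same value at these two points, so $t'\notin B(t,\rho/A)$ by \eqref{eq:univ}. Hence $A\ge\rho\kappa^{-M}/2$, and $j\to\infty$ as $M\to\infty$ by \eqref{eq:An}. The identity $\phi_j'(t')=\phi_j'(\theta(t'))\theta'(t')$, together with \eqref{eq:theta}, \eqref{eq:small}, and Koebe's theorem, shows that $A_j(t')/A\to1$.

For $0\le m\le j$ define
$$\Phi_m^M(z)=\phi_{j-m}(t+z/A),\qquad\Psi_m^M(z)=\phi_{j-m}(t'+z/A).$$
For fixed $m$, the derivatives of these maps at $0$ stay away from $0$ and $\infty$ by \eqref{eq:An}. By \eqref{eq:univ} and a diagonal argument, along a sequence $M\to\infty$ they converge to $\rho$-towers $\{\Phi_m\}$ and $\{\Psi_m\}$.

Let $\Phi^M=\Phi_0^M$ on $B(0,\rho)$. By \eqref{eq:small} we have $\Psi_0^M(0)-\Phi^M(0)\to0$. So there is a fixed $r>0$ such that $H^M=(\Phi^M)^{-1}\circ\Psi_0^M$ is a univalent map of $B(0,r)$ into $B(0,\rho/2)$ for large $M$. Near $0$ it is given by
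$$H^M(z)=A\bigl(\theta(t'+z/A)-t\bigr).$$
Now (i) follows from \eqref{eq:chartS}, and (ii) follows from \eqref{eq:small}. The maps $H^M$ converge to $H=\Phi_0^{-1}\circ\Psi_0$, and $H(0)=0$, $H'(0)=1$ by \eqref{eq:theta}.

\smallskip
\emph{Step 3: The limit is not the identity.} Suppose it is. Then $\Phi_0=\Psi_0$, and so $\Phi_1=\Psi_1$ by Lemma~\ref{lem:tower}. The map $f$ is injective on a disk $V$ around $\Phi_1(0)$, because $\Phi_0'(0)\ne0$. For large $M$, the maps $\Phi_1^M\circ H^M$ and $\Psi_1^M$ send a neighborhood of $0$ into $V$, and their compositions with $f$ agree. So they agree near $0$. This means that $\phi_{j-1}\circ\theta=\phi_{j-1}$, which contradicts the choice of $j$.
\end{proof}

We now follow the two copies until they have drifted apart by a prescribed amount.

\begin{lemma}\label{lem:drift}
Let $S$ be admissible. For every sufficiently small $\tau>0$ there are $u,v\in\R$ with $|u|+|v|=\tau$ such that $S\cup(u+(1+v)S)$ is admissible.
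\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:two}. For $s\in[0,r/2]$ let
$$\Delta_M(s)=\frac{|\Im H^M(s)|}{\omega_M}+|(H^M)'(s)-1|.$$
Then $\Delta_M(0)\to0$. By (iii), the maximum $\tau_0$ of $|H'-1|$ on $[0,r/2]$ is positive. Let $0<\tau<\min\{\tau_0,1\}$. For large $M$ there is a smallest $s_M\in[0,r/2]$ with $\Delta_M(s_M)=\tau$. After passing to a subsequence, we have
$$s_M\to s_*,\qquad\Im H^M(s_M)/\omega_M\to u,\qquad(H^M)'(s_M)\to1+v,$$
where $|u|+|v|=\tau$ and $1+v=H'(s_*)$.

The number $v$ is real. Indeed, if $s_*=0$, then $v=0$. If $s_*>0$, then $H$ is real on $[0,s_*]$, because $|\Im H^M|\le\tau\omega_M$ on $[0,s_M]$.

Consider the univalent maps
$$g_M(z)=\Phi^M\bigl(\Re H^M(s_M)+\omega_Mz\bigr),\qquad|z|<\rho/(2\omega_M).$$
We have $g_M'(0)\to0$. Let $z\in\R+iS$. By (i), for large $M$ both $g_M(z)$ and $\Phi^M(H^M(s_M+\omega_Mz))$ lie in $K$. The second point is $g_M(z_M)$, where
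$$z_M=\frac{H^M(s_M+\omega_Mz)-\Re H^M(s_M)}{\omega_M}\longrightarrow iu+(1+v)z.$$
So the set $\R+i\bigl(S\cup(u+(1+v)S)\bigr)$ is visible, and the statement follows from Lemma~\ref{lem:vis}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:par}]
If $\R\cup(\R+i)$ is visible, then $\{0,1\}$ is admissible by Lemma~\ref{lem:vis}. The closure of the union of a chain of admissible sets is admissible. Indeed, for fixed $w$, the maps that satisfy \eqref{eq:adm} for the members of the chain form a chain of non-empty compact subsets of $\F$. By Zorn's lemma there is a maximal admissible set $S$.

By Lemma~\ref{lem:drift} and maximality, for every small $\tau>0$ there is a map $G_\tau(y)=y+u_\tau+v_\tau y$ with $|u_\tau|+|v_\tau|=\tau$ and $G_\tau(S)\sub S$. Along a sequence $\tau\to0$, the vectors $(u_\tau,v_\tau)/\tau$ converge to some $(a,b)\ne(0,0)$. For $s\ge0$, the iterates $G_\tau^{\lfloor s/\tau\rfloor}$ then converge to the time-$s$ map of the differential equation $\dot y=a+by$. As $S$ is closed, it is forward invariant under this flow. At least one of the points $0,1\in S$ is not stationary. Hence $S$ contains an interval, which is impossible.
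\end{proof}

\section{Relation between arcs}\label{s:rel}

Proposition~\ref{prop:par} implies that convergent sequences of curves in $K$ stabilize. We write $|E|$ for the Lebesgue measure of a set $E\sub\R$.

\begin{lemma}\label{lem:stab}
Let $\chi$ be a chart, and let $c_k\colon[-1,1]\to\C$ be curves that converge to $\chi|[-1,1]$ in the $C^1$-topology. Suppose that the sets $E_k=c_k^{-1}(K)$ satisfy $|E_k|\to2$. Then for large $k$ we have $c_k(s)\in\chi((-2,2))$ for all $s$ in a set of measure at least $1/2$.
\end{lemma}

\begin{proof}
For large $k$ the curves $b_k=\chi^{-1}\circ c_k$ are defined, and they converge to the identity in the $C^1$-topology. Let $\eta_k=(2-|E_k|+1/k)^{1/2}$. Let $G_k$ be the set of all $s\in[-1/2,1/2]$ such that
\begin{equation}\label{eq:dens}
|[s-r,s+r]\setminus E_k|\le\eta_kr\quad\text{for }0<r\le1/2.
\end{equation}
By the Hardy--Littlewood maximal inequality, $|G_k|\ge1-C\eta_k$. It suffices to show that $b_k$ is real on $G_k$ for large $k$.

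Otherwise, along a subsequence there are $s_k\in G_k$ with $y_k=\Im b_k(s_k)\ne0$. Note that $y_k\to0$. The maps
$$g_k(z)=\chi(\Re b_k(s_k)+y_kz),\qquad|z|<1/|y_k|,$$
are univalent, send real points into $K$, and satisfy $g_k'(0)\to0$. Let $\xi\in\R$. By \eqref{eq:dens} there are $\xi_k\to\xi$ with $s_k+y_k\xi_k\in E_k$. The point $c_k(s_k+y_k\xi_k)\in K$ is equal to $g_k(z_k)$, where
$$z_k=i+\frac{b_k(s_k+y_k\xi_k)-b_k(s_k)}{y_k}\longrightarrow i+\xi.$$
So $\R\cup(\R+i)$ is visible, in contradiction to Proposition~\ref{prop:par}.
\end{proof}

\begin{proposition}\label{prop:rel}
There are finitely many charts $\chi_1,\dots,\chi_\ell$, with $\ell=0$ if $\F_0=\emptyset$, that have the following properties.
\begin{enumerate}[\rm(i)]
\item For each $\psi\in\F_0$ there are an index $\nu$ and a real univalent map $\beta\colon B(0,1/2)\to\D$ with $\psi\circ\beta=\chi_\nu$.
\item Let $\alpha$ be univalent near $t\in\R$ and send the real points near $t$ into $K$. Then for each small $r>0$ there are $n\ge0$, an index $\nu$, and a real univalent map $\beta\colon B(0,1/2)\to B(t,r)$ such that
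\begin{equation}\label{eq:rel}
f^n\circ\alpha\circ\beta=\chi_\nu
\end{equation}
on $B(0,1/2)$. Here $n\to\infty$ as $r\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\in\F_0$, choose $a=a_1$ as in \eqref{eq:kappa}, and consider the chart $\chi(z)=\psi(a+\kappa z)$. Suppose that $\psi_k\to\psi$ in $\F_0$. For large $k$ the maps $b_k(z)=\chi^{-1}(\psi_k(a+\kappa z))$ are holomorphic on $B(0,3/2)$, and they converge to the identity. By Lemma~\ref{lem:stab} they are eventually real on a subset of $[-1,1]$ of positive measure, and hence real. So for large $k$ the map $\beta=a+\kappa b_k^{-1}$ is real and univalent on $B(0,1/2)$, and $\psi_k\circ\beta=\chi$. This shows that one chart $\chi$ serves for a whole neighborhood of $\psi$ in $\F_0$. Now (i) follows by compactness.

For (ii) we apply Lemma~\ref{lem:elev} to $g(z)=\alpha(t+rz)$. Then $f^{n(g)}\circ g\in\F_0$, and (i) gives \eqref{eq:rel} with $n=n(g)$. Clearly $n(g)\to\infty$ as $r\to0$.
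\end{proof}

\section{Complexified arcs}\label{s:cx}

In this section $f$ is any rational map of degree at least $2$ that is not a Latt\`es map. Let $\bar f(z)=\overline{f(\bar z)}$ and $F=f\times\bar f$. We use a construction of Inou \cite{In}, in the way it is used in \cite[Section~2]{JX}.

Let $\mathcal Z$ be the set of all irreducible germs of complex analytic curves at points of $\Ch\times\Ch$. Each germ has an injective parametrization by a disk. These parametrizations make $\mathcal Z$ a disjoint union of Riemann surfaces, with a holomorphic projection $(\pi_1,\pi_2)\colon\mathcal Z\to\Ch\times\Ch$. Every non-constant holomorphic map from a Riemann surface to $\Ch\times\Ch$ has a canonical lift to $\mathcal Z$, which sends a point to the image of the germ at that point. In particular, the finite map $F$ induces a holomorphic map $\widehat F\colon\mathcal Z\to\mathcal Z$ with finite fibers.

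Let $\alpha$ be a non-constant holomorphic map to $\Ch$ on a region that is symmetric about the real axis. We denote by $\widehat\alpha$ the lift of $z\mapsto(\alpha(z),\overline{\alpha(\bar z)})$. Its image lies in one component $Z$ of $\mathcal Z$, and $\pi_1,\pi_2$ are non-constant on $Z$. If $\beta$ is real, then the lift associated with $f\circ\alpha\circ\beta$ is $\widehat F\circ\widehat\alpha\circ\beta$.

We need a theorem of Eremenko \cite[Theorem~2]{Er1}; see also \cite[Theorem~2.3]{JX}.

\begin{theorem}\label{thm:erem}
Let $g$ and $h$ be rational maps with $\deg h\ge2$. Let $\pi$ be meromorphic on $\C$ or on $\C\setminus\{0\}$, with an essential singularity at $\infty$. If $\pi\circ h=g\circ\pi$, then $g$ is a Latt\`es map.
\end{theorem}

\begin{lemma}\label{lem:tri}
Let $Z$ be a component of $\mathcal Z$ on which $\pi_1$ and $\pi_2$ are non-constant. Suppose that $h=\widehat F^p$ maps $Z$ into itself for some $p\ge1$. Then one of the following holds.
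\begin{enumerate}[\rm(a)]
\item $Z$ projects into an irreducible algebraic curve $C$ with $F^p(C)=C$.
\item $h$ does not increase distances in some complete conformal metric on $Z$.
\item $Z=\C$ and $h(\zeta)=\Lambda\zeta$ with $|\Lambda|>1$, in a suitable coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ is hyperbolic, then (b) holds by the Schwarz--Pick lemma. If $Z$ is compact, then its projection is algebraic and (a) holds. Otherwise we may assume that $Z$ is $\C$ or $\C\setminus\{0\}$. Since $h$ has finite fibers, it is a rational map by Picard's theorem. If $\deg h=1$, then either (b) holds for a flat metric, or (c) holds.

Suppose that $\deg h\ge2$. We have $\pi_1\circ h=f^p\circ\pi_1$ and $\pi_2\circ h=\bar f^p\circ\pi_2$, and neither $f^p$ nor $\bar f^p$ is a Latt\`es map. By Theorem~\ref{thm:erem}, $\pi_1$ and $\pi_2$ have no essential singularity at $\infty$. The change of coordinate $\zeta\mapsto1/\zeta$ gives the same at $0$ if $Z=\C\setminus\{0\}$. So $\pi_1$ and $\pi_2$ are rational, and (a) holds.
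\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

Let $\chi_1,\dots,\chi_\ell$ be the charts from Proposition~\ref{prop:rel}, and let $Z_\nu$ be the component of $\mathcal Z$ that contains the image of $\widehat\chi_\nu$. We apply \eqref{eq:rel} with $\alpha=\chi_\nu$ and $t=0$. For each $\nu$ this gives an index $\nu'$, a number $n_\nu\ge1$, and a real univalent map $\beta_\nu\colon B(0,1/2)\to B(0,1/4)$ with
\begin{equation}\label{eq:cycle}
f^{n_\nu}\circ\chi_\nu\circ\beta_\nu=\chi_{\nu'}.
\end{equation}
So $\widehat F^{n_\nu}(Z_\nu)\sub Z_{\nu'}$. Call $\nu$ \emph{periodic} if it is periodic under the map $\nu\mapsto\nu'$. Every $Z_\nu$ is mapped by an iterate of $\widehat F$ into a component with periodic index.

Let $\nu$ be periodic. Then $h=\widehat F^p$ maps $Z_\nu$ into itself for some $p\ge1$. We claim that alternative (a) of Lemma~\ref{lem:tri} holds. Fix $t\in(-1,1)$, and apply \eqref{eq:rel} with $\alpha=\chi_\nu$ and a sequence $r_k\to0$. After passing to a subsequence, the chart on the right-hand side is independent of $k$ and the exponents are congruent modulo $p$. We lift the equation to $\mathcal Z$ and compose with a fixed iterate of $\widehat F$. This gives
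$$h^{q_k}\circ\widehat\chi_\nu\circ\beta_k=\Theta\quad\text{on }B(0,1/2),$$
where $q_k\to\infty$, the maps $\beta_k$ tend uniformly to the constant $t$, and $\Theta$ is a non-constant map into $Z_\nu$ that does not depend on $k$. In case (b) the left-hand side would have diameter tending to $0$, which is absurd. In case (c) we can choose $t$ with $\widehat\chi_\nu(t)\ne0$. Then the left-hand side tends to $\infty$, which is also absurd. The claim follows.

Thus for each periodic $\nu$, the surface $Z_\nu$ projects into an irreducible algebraic curve $C_\nu$ that is periodic under $F$. Let $C$ be the union of the finitely many curves $F^n(C_\nu)$, where $n\ge0$ and $\nu$ is periodic. Then $\Gamma=\{z:(z,\bar z)\in C\}$ is an invariant real algebraic curve. It is empty if $\F_0=\emptyset$.

Consider an analytic arc in $K$, and extend its parametrization to a holomorphic map $\alpha$. By \eqref{eq:rel}, applied at a point where $\alpha'\ne0$, an iterate of $\widehat F$ maps the component containing $\widehat\alpha$ into some $Z_\nu$. A further iterate maps it into a component that projects into $C$. So an iterate of $f$ maps the whole arc into $\Gamma$.

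It remains to treat rectifiable curves. Let $K_0=K\setminus\bigcup_{n\ge0}f^{-n}(\Gamma)$, and suppose that this Borel set meets a rectifiable curve in a set of positive length. Up to a set of length zero, a rectifiable curve is covered by countably many regular $C^1$-arcs. So there is a regular $C^1$-arc $\gamma\colon(-1,1)\to\C$ for which $E=\gamma^{-1}(K_0)$ has positive measure. We may assume that $0\in E$ is a density point of $E$.

Let $r_k\to0$ and $g_k(z)=\gamma(0)+r_k\gamma'(0)z$. Then $\gamma(r_ks)=g_k(e_k(s))$, where $e_k$ converges to the identity on $[-1,1]$ in the $C^1$-topology. By Lemma~\ref{lem:elev} we may assume that the maps $\psi_k=f^{n(g_k)}\circ g_k$ converge to some $\psi\in\F$. We have $r_ks\in E$, and hence $\psi_k(e_k(s))\in K$, for all $s\in(-1,1)$ outside a set of measure $o(1)$. It follows that $\psi\in\F_0$.

Choose $a=a_1$ for $\psi$ as in \eqref{eq:kappa}, and let $\chi(z)=\psi(a+\kappa z)$. The curves
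$$c_k(s)=\psi_k(e_k(a+\kappa s))=f^{n(g_k)}\bigl(\gamma(r_k(a+\kappa s))\bigr),\qquad s\in[-1,1],$$
satisfy the hypotheses of Lemma~\ref{lem:stab}. So for large $k$ there is $s$ such that both $c_k(s)\in\chi((-2,2))$ and $r_k(a+\kappa s)\in E$. As we have seen, an iterate of $f$ maps the analytic arc $\chi((-2,2))$ into $\Gamma$. Hence an iterate of $f$ maps the point $\gamma(r_k(a+\kappa s))\in K_0$ into $\Gamma$. This contradicts the definition of $K_0$. \qed

\section{Proofs of Theorems~\ref{thm:julia}--\ref{thm:dense} and Theorem~\ref{thm:fatou}}\label{s:rest}

\begin{proof}[Proof of Theorem~\ref{thm:julia}]
Since $\J(f)\ne\Ch$, the Julia set is nowhere dense and $f$ is not a Latt\`es map. So Theorem~\ref{thm:main} applies to $K=\J(f)$.
\end{proof}

For Theorem~\ref{thm:gap} we use a result of Bishop and Jones \cite{BJ}. Let $E\sub\C$ be a non-degenerate continuum and $\eta>0$. Suppose that no set $E\cap\overline B(x,r)$ with $x\in E$ and $0<r<\diam(E)/2$ is contained in a strip of width $\eta r$. Then $E$ has Hausdorff dimension at least $1+c_1\eta^2$, where $c_1>0$ is an absolute constant.

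\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The two alternatives exclude each other, and (i) holds for power maps and Chebyshev maps. For all other maps we use the previous sections with $K=\J(f)$.

Suppose that $\F_0\ne\emptyset$. Then there is a periodic index $\nu$, and $\chi_\nu((-2,2))\sub K\cap\Gamma$. Composing the equations \eqref{eq:cycle} along the cycle of $\nu$ gives $f^n\circ\chi_\nu\circ\beta=\chi_\nu$, where $n\ge1$ and $\beta\colon B(0,1/2)\to B(0,1/4)$ is real and univalent. The map $\beta$ has a unique fixed point $z_0$, which is attracting and, by symmetry, real. Then $\chi_\nu(z_0)$ is a repelling fixed point of $f^n$ with the real multiplier $1/\beta'(z_0)$. So (i) holds.

Suppose that $\F_0=\emptyset$. Then $\Gamma=\emptyset$, which gives the first part of (ii). For the second part, it suffices to find one $\eta>0$ for which all non-degenerate continua in $K$ of diameter at most $\delta$ satisfy the hypothesis of Bishop and Jones. If there is no such $\eta$, there are continua $E_k\sub K$, points $x_k\in E_k$, and radii $r_k<\diam(E_k)/2\le\delta/2$ such that $E_k\cap\overline B(x_k,r_k)$ lies in a strip of width $o(r_k)$. This set contains a continuum joining $x_k$ to $\partial B(x_k,r_k)$. So for some $\xi_k$ with $|\xi_k|=1$, every point of the segment $[x_k,x_k+r_k\xi_k]$ is within distance $o(r_k)$ of $K$. Choose $y_k\in K$ within distance $o(r_k)$ of its midpoint, and apply Lemma~\ref{lem:elev} to $g_k(z)=y_k+r_k\xi_kz/4$. Every limit of the maps $f^{n(g_k)}\circ g_k$ belongs to $\F_0$. This is a contradiction.
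\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For an open disk $B$, let $K_B$ be the set of points whose orbit never enters $B$. This set is compact and forward invariant. It is nowhere dense, because some image of any non-empty open set meets $B$. So Theorem~\ref{thm:main} applies to $K_B$ and gives an invariant real algebraic curve $\Gamma_B$. Each preimage $f^{-n}(\Gamma_B)$ is again an invariant real algebraic curve.

Let $B$ run through a countable basis of the topology. A point whose orbit is not dense lies in one of the sets $K_B$, and so does an analytic arc whose images do not have a dense union. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fatou}]
The complexifications of $\gamma$ at its points form a Jordan curve $\widehat\gamma$ in a component $Z$ of $\mathcal Z$, and $\pi_1(\widehat\gamma)=\gamma$. The map $h=\widehat F$ sends $\widehat\gamma$ into itself, and hence $Z$ into itself. We apply Lemma~\ref{lem:tri} with $p=1$. In case (a), $\gamma$ lies on a real algebraic curve. Case (c) is impossible, since there the only non-empty compact forward invariant set is $\{0\}$.

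In case (b), a small metric neighborhood $V$ of $\widehat\gamma$ satisfies $h(V)\sub V$. Then $\pi_1(V)$ is an open neighborhood of $\gamma$ that is forward invariant under $f$ and is not dense in $\Ch$. By Montel's theorem, $\gamma$ lies in the Fatou set, and so in an invariant Fatou component. Since $f^n(\gamma)=\gamma$ for all $n$, this component is neither an attracting nor a parabolic basin. So it is a Siegel disk or a Herman ring.
\end{proof}

The step in the proof of Theorem~\ref{thm:main} that separates general rational maps from Latt\`es maps is Lemma~\ref{lem:tower}. For a Latt\`es map all backward orbits induce the same affine structure. Two copies of a family of lines can then match exactly, nothing drifts, and Cantor sets of parallel segments such as those in the square carpets can survive.

\begin{thebibliography}{MMO}

\bibitem[BE]{BE} W.~Bergweiler and A.~Eremenko, \emph{Meromorphic functions with linearly distributed values and Julia sets of rational functions}, Proc. Amer. Math. Soc. 137 (2009), 2329--2333.

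\bibitem[BJ]{BJ} C.~Bishop and P.~Jones, \emph{Wiggly sets and limit sets}, Ark. Mat. 35 (1997), 201--224.

\bibitem[BLM]{BLM} M.~Bonk, M.~Lyubich, and S.~Merenkov, \emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. 301 (2016), 383--422.

\bibitem[BM]{BM} M.~Bonk and S.~Merenkov, \emph{Square Sierpi\'nski carpets and Latt\`es maps}, arXiv:1801.09320.

\bibitem[BC]{BC} X.~Buff and A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. 176 (2012), 673--746.

\bibitem[DFG]{DFG} R.~Dujardin, C.~Favre, and T.~Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, Trans. Amer. Math. Soc. 376 (2023), 1601--1624.

\bibitem[Er1]{Er1} A.~Eremenko, \emph{On some functional equations connected with iteration of rational functions}, Leningrad Math. J. 1 (1990), 905--919.

\bibitem[Er2]{Er2} A.~Eremenko, \emph{Invariant curves and semiconjugacies of rational functions}, Fund. Math. 219 (2012), 263--270.

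\bibitem[ES]{ES} A.~Eremenko and S.~van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. 363 (2011), 6453--6463.

\bibitem[Fa]{Fa} P.~Fatou, \emph{Sur les \'equations fonctionnelles}, troisi\`eme m\'emoire, Bull. Soc. Math. France 48 (1920), 208--314.

\bibitem[Fr]{Fr} J.~Franks, \emph{Invariant sets of hyperbolic toral automorphisms}, Amer. J. Math. 99 (1977), 1089--1095.

\bibitem[GX]{GX} Y.~Gao and L.~Xu, \emph{Dimension dichotomy of connected Julia sets}, arXiv:2612.05621.

\bibitem[Ha]{Ha} D.~Hamilton, \emph{Length of Julia curves}, Pacific J. Math. 169 (1995), 75--93.

\bibitem[In]{In} H.~Inou, \emph{Extending local analytic conjugacies}, Trans. Amer. Math. Soc. 363 (2011), 331--343.

\bibitem[JX]{JX} Z.~Ji and J.~Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem[Le]{Le} G.~Levin, \emph{Symmetries on the Julia set}, Math. Notes 48 (1990), 1126--1131.

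\bibitem[LP]{LP} G.~Levin and F.~Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. 125 (1997), 2179--2190.

\bibitem[LM]{LM} M.~Lyubich and Y.~Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. 47 (1997), 17--94.

\bibitem[Ma1]{Ma1} R.~Ma\~n\'e, \emph{Orbits of paths under hyperbolic toral automorphisms}, Proc. Amer. Math. Soc. 73 (1979), 121--125.

\bibitem[Ma2]{Ma2} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem[Mg]{Mg} G.~Margulis, \emph{Discrete subgroups and ergodic theory}, in: Number theory, trace formulas and discrete groups, Academic Press, 1989, 377--398.

\bibitem[MMO]{MMO} C.~McMullen, A.~Mohammadi, and H.~Oh, \emph{Geodesic planes in hyperbolic $3$-manifolds}, Invent. Math. 209 (2017), 425--461.

\bibitem[Mu]{Mu} P.~M\"uller, \emph{Decompositions of rational functions over real and complex numbers and a question about invariant curves}, Illinois J. Math. 59 (2015), 825--838.

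\bibitem[Ra]{Ra} M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem[Sh]{Sh} N.~Shah, \emph{Closures of totally geodesic immersions in manifolds of constant negative curvature}, in: Group theory from a geometrical viewpoint, World Scientific, 1991, 718--732.

\bibitem[ST]{ST} M.~Shishikura and Tan Lei, \emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000, 265--279.

\bibitem[Zd]{Zd} A.~Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990), 627--649.

\end{thebibliography}

\end{document}
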